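\documentclass[11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\RP}{\operatorname{Re}}
\newcommand{\IP}{\operatorname{Im}}
\newcommand{\By}{\mathbf{y}}
\newcommand{\Bw}{\mathbf{w}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}

\begin{document}

\title[Stratified fluids linearized at vortices]{Stratified fluids linearized at vortices and oblique shear flows: unstable eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

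\begin{abstract}
We study the inviscid Boussinesq equations with buoyancy frequency $N$, linearized at steady flows whose shear has a horizontal component. We prove that every smooth circular flow $r\Omega(r)e_\theta$, other than a rigid rotation, has exponentially growing modes when $N$ is large, with a growth rate that does not decay as $N\to\infty$. The fluid may fill the whole space, a cylinder, its exterior, or an annulus, and no sign or monotonicity condition is imposed on $\Omega$ or on the vorticity. This includes the Lamb--Oseen vortex, Keplerian rotation, and all non-rigid Taylor--Couette flows. In a channel tilted by any nonzero angle, we prove that every non-constant shear flow is unstable for every $N>0$. Thus the Miles--Howard theorem has no counterpart for oblique shear. For Couette, Poiseuille, and Taylor--Couette flows the instability persists under small viscosity and diffusivity.
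\end{abstract}
\maketitle

\section{Introduction}

Consider an inviscid incompressible fluid, stably stratified with constant buoyancy frequency $N>0$. Let $\Be$ be the upward unit vector and $N^2\Be\cdot\mathbf x+b$ the buoyancy. In the Boussinesq approximation the velocity $u$, the pressure $p$, and $b$ satisfy
\begin{equation}\label{E:B}
\p_t u+(u\cdot\nabla)u+\nabla p=b\,\Be,\qquad \p_t b+u\cdot\nabla b+N^2u\cdot\Be=0,\qquad \nabla\cdot u=0,
\end{equation}
and $u$ is tangent to the rigid walls, if there are any.

Two basic families of steady states have $b=0$. The first consists of the {\it circular flows}
\begin{equation}\label{E:circ}
u_*=r\Omega(r)e_\theta,\qquad \Be=e_z,\qquad R_-<r<R_+,\quad z\in\R/H\Z,
\end{equation}
where $H>0$ and $0\le R_-<R_+\le\infty$. If $R_-=0$, the axis belongs to the fluid. We assume
\begin{equation}\tag{{\bf H}}
\begin{gathered}
\Omega \text{ is smooth up to the walls and not constant; if $R_-=0$, it is a smooth function of $r^2$;}\\
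\text{if $R_+=\infty$, then $\Omega(\infty)$ exists and $r^j\Omega^{(j)}$ is bounded at infinity for $j=1,2,3$.}
\end{gathered}
\end{equation}
The second family consists of the {\it oblique shear flows} in the channel $0<y<1$,
\begin{equation}\label{E:shear}
u_*=(U(y),0,0),\qquad \Be=(0,\cos\varphi,\sin\varphi).
\end{equation}
The shear is vertical if $\sin\varphi=0$ and horizontal if $\cos\varphi=0$. The purpose of this paper is to decide which of these flows can be stable.

\subsection{Linearization}
At \eqref{E:circ} we look for linear solutions proportional to $e^{i(m\theta+lz-\omega t)}$, with $m\in\Z$ and $l\in\frac{2\pi}H\Z$. Set
\[
W=2\Omega+r\Omega',\qquad \Phi=2\Omega W,\qquad \sigma=\omega-m\Omega .
\]
Here $W$ is the vorticity and $\Phi$ the Rayleigh discriminant. The amplitudes satisfy
\begin{equation}\label{E:Lcirc}
\begin{gathered}
-i\sigma u_r-2\Omega u_\theta+p'=0,\qquad -i\sigma u_\theta+Wu_r+\tfrac{im}rp=0,\qquad -i\sigma u_z+ilp=b,\\
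-i\sigma b+N^2u_z=0,\qquad \tfrac1r(ru_r)'+\tfrac{im}ru_\theta+ilu_z=0 .
\end{gathered}
\end{equation}
At \eqref{E:shear} we use the factor $e^{i(kx+lz-\omega t)}$ with $k,l\in\R$, and write $\omega=kc$, $\sigma=k(c-U)$. Then
\begin{equation}\label{E:Lshear}
-i\sigma u+u_2U'e_x+\nabla p=b\,\Be,\qquad -i\sigma b+N^2u\cdot\Be=0,\qquad \nabla\cdot u=0,\qquad \nabla=(ik,\p_y,il).
\end{equation}
An {\it unstable mode} is a nontrivial solution with $\IP\omega>0$ that is tangent to the walls and has $(u,b)$ square integrable over the cross section.

\subsection{Backgrounds and motivations}

The classical theory gives conditions for stability. Numerical and asymptotic studies, on the other hand, have found that stratification destabilizes several particular flows.

$\bullet$ {\it Stability criteria.} By Rayleigh's criteria, a circular flow has no planar unstable mode if $W$ is monotone, and no axisymmetric one if $\Phi\ge0$. For $N=0$, Gallay and Smets \cite{GS} proved three dimensional spectral stability for a class of vortices containing the Lamb--Oseen vortex. For vertical shear, the theorem of Miles and Howard \cite{Mi,Ho} excludes unstable modes if $N^2\ge\frac14(U')^2$. Howard's integral method has been extended to other directions of the shear \cite{De,IC}, but it gives no stability condition once the shear has a horizontal component.

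$\bullet$ {\it Instabilities caused by stratification.} The strato-rotational instability of Rayleigh-stable Taylor--Couette flows was found in \cite{MMY} and proposed for accretion disks in \cite{Du}. Park and Billant \cite{PB} concluded from WKB analysis and numerics that every Taylor--Couette flow except rigid rotation can be destabilized in this way. Le Diz\`es and Billant \cite{LB} found a radiative instability of isolated vortices, related to Ford's instability in shallow water \cite{Fo}. It competes with damping at the critical layer, which can suppress it when $W'\ne0$ there \cite{SM}. Unstable modes have also been computed for horizontally sheared Couette flow \cite{Fa} and for a boundary layer on an inclined wall \cite{CLM}. For their shallow water analogues see \cite{Sa,Ba}.

These works use formal asymptotics or numerics, mostly for specific profiles. They leave open whether {\it some} differential rotation remains stable under strong stratification, and whether {\it some} criterion of Miles--Howard type holds for oblique shear. We answer both questions in the negative. We do not know of an earlier proof of such an instability even for a single smooth Rayleigh-stable vortex.

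$\bullet$ {\it Intuitions and goals.} Our starting point is the analysis by Liu and Zeng \cite{LZ} of capillary gravity waves on a shear flow. They follow two branches of neutral waves until one reaches the range of the flow, where it may become unstable even though Rayleigh's criterion holds. Their tool is a characteristic function that is controlled up to the real axis. To obtain it, they diagonalize the Rayleigh equation away from the critical layer, and reduce it to a canonical form in a layer whose width is the inverse w ave number.

In a stratified fluid, internal waves take the place of surface waves. Their speed is about $N/l$, which can be arbitrarily small, so they enter the range of any non-constant flow. In \cite{LZ} the outcome is decided by the sign of $U''$. The analogous quantity here is $W'$, and it may have the stabilizing sign. We therefore work at $l\approx mN$ with $m\gg1$. In this regime the effect of $W'$ at the critical layer is $O(m^{-1}\log m)$, while the over-reflection there is of order one.

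\subsection{Main results}

Under ({\bf H}), Sard's theorem provides a regular value $c_0$ of $\Omega$ that lies in the range of $\Omega$ and differs from $\Omega(R_\pm)$. Write
\begin{equation}\label{E:kappa}
\Omega^{-1}(c_0)=\{r_1<\dots<r_n\},\quad n\ge1,\qquad \kappa_j=\frac{\Phi(r_j)+r_j^{-2}}{2|\Omega'(r_j)|}.
\end{equation}

\begin{theorem}\label{T:circ} ({\bf Circular flows.}) Assume ({\bf H}) and fix such a $c_0$.
\begin{enumerate}
\item There exist $m_0,C>0$ such that, for every integer $m\ge m_0$ and every $N\ge m^3$, system \eqref{E:Lcirc} has an unstable mode with
\[
\Big|\frac l{mN}-1\Big|\le\frac C{m^2},\qquad |\omega-mc_0|\le\frac Cm,\qquad \IP\omega\ge\frac1{Cm}.
\]
In particular, the flow is unstable for all large $N$, with a growth rate bounded below independently of $N$.
\item If $R_+=\infty$ and $n=1$, the modes can be chosen so that, uniformly in $N\ge m^3$,
\[
\lim_{m\to\infty}m\IP\omega=\frac{\log(1+e^{-2\pi\kappa_1})}{4(r_1-R_-)} .
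\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:shear} ({\bf Oblique shear flows.}) Let $U\in C^1([0,1])$ be non-constant. There exist $M,k_0,\gamma>0$, depending only on $U$, such that \eqref{E:Lshear} has an unstable mode with $\IP\omega\ge\gamma k$ whenever $N>0$ and
\[
0<k\le k_0|\sin\varphi|\min\{1,N\},\qquad l=MN\sin^2\varphi/k .
\]
\end{theorem}

\begin{remark}
a.) For constant $\Omega$ or $U$ the linearized equations conserve the energy. Hence rigid rotations are the only circular flows that are stable under strong stratification, and uniform flows are the only stable flows \eqref{E:shear} with $\sin\varphi\ne0$.\\
b.) Since $\Omega(\infty)\neq0$ is allowed, Theorem \ref{T:circ} covers cyclones and anticyclones in a rotating fluid.\\
c.) By \cite{GS}, Theorem \ref{T:circ} fails at $N=0$. We do not treat circular flows with small $N>0$, nor the nonlinear inviscid problem.
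\end{remark}

Now add $\nu_1\Delta u$ and $\nu_2\Delta b$ to the right sides of the first two equations in \eqref{E:B}. On the walls impose $u=u_*$ and $b=0$. The plane Couette--Poiseuille flows and the Taylor--Couette flows remain steady solutions.

\begin{theorem}\label{T:visc} ({\bf Small viscosity.}) Suppose either that $U$ is a non-constant polynomial of degree at most two, or that $\Omega=A+Br^{-2}$ with $B\ne0$ and $0<R_-<R_+<\infty$. Fix an unstable mode given by Theorem \ref{T:shear} or \ref{T:circ}. For all sufficiently small $\nu_1,\nu_2>0$, the viscous problem has an unstable mode with the same wave numbers. Its frequency tends to $\omega$ as $\nu_1,\nu_2\to0$.
\end{theorem}

By the principle of linearized instability for semilinear parabolic equations \cite[Theorem 5.1.3]{He}, these viscous flows are also nonlinearly unstable in the corresponding periodic cell.

\subsection{Outline of the proofs}

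In Subsection \ref{SS:shear} we reduce the channel problem to a long wave equation. As in \cite{LZ}, we continue two neutral branches with the help of a convexity property. Here the branches must collide, and this proves Theorem \ref{T:shear}.

For circular flows the angular wave number is an integer, so there is no long wave limit. In Subsection \ref{SS:pre} we rewrite \eqref{E:Lcirc} as a Rayleigh system whose only singular term is $W'/\sigma$. Section \ref{S:Ray} analyzes this system following the regular region and critical layer decomposition of \cite[Section 3]{LZ}. The canonical form in the layer is Weber's equation. Its role in over-reflection is known from the theory of disks \cite{Dr,NGG}.

In Section \ref{S:ev} the characteristic function is shown to converge to an exponential sum in two variables, with phases over which we have no control. A subharmonicity argument in the spirit of Herman \cite{Her} produces a zero in the upper half plane for all values of these phases. Theorem \ref{T:visc} is proved in Section \ref{S:visc}.

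\medskip
{\bf Notation}: We write $\C_+=\{\IP\zeta>0\}$, $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and $\By\wedge\tilde\By=y_1\tilde y_2-y_2\tilde y_1$. For $\By\in\C^2$ let $y_\pm=y_1\pm iy_2$, so that $e^{\phi J}$ multiplies $y_\pm$ by $e^{\mp i\phi}$. Constants $C$ are independent of $m$ and $N$.

\section{Oblique shear flows and preliminaries}

\subsection{Long waves in a tilted channel}\label{SS:shear}

Let $D(c,M)=\eta(1)$, where
\begin{equation}\label{E:KG}
\eta''+M^2(U-c)^2\eta=0,\qquad \eta(0)=0,\quad\eta'(0)=1.
\end{equation}
The function $D$ is entire in $c$ and $M^2$. Equation \eqref{E:KG} is a Klein--Gordon equation with an electric potential, and the collision in the next lemma is of the type found in \cite{SSW}.

\begin{lemma}\label{L:fold}
If $U$ is not constant, there is $M>0$ such that $D(\cdot,M)\not\equiv0$ has a zero in $\C_+$.
\end{lemma}

\begin{proof}
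For real $c$ let
\[
\mu(c)=\max_{\eta\in H^1_0(0,1)\setminus\{0\}}\frac{\int(U-c)^2\eta^2\,dy}{\int(\eta')^2\,dy}.
\]
This is the top eigenvalue of a compact self-adjoint operator on $H_0^1$ that depends polynomially on $c$. It is positive because $U\not\equiv c$, and simple by uniqueness for \eqref{E:KG}. Hence $\mu$ is real analytic and $D(c,\mu(c)^{-1/2})=0$.

The function $\mu$ is convex and tends to $\infty$ as $|c|\to\infty$, so it has a minimum point $c_1$. The quotient of the maximizer at $c_1$ is a quadratic polynomial in $c$ with positive leading coefficient, and it touches $\mu$ from below at $c_1$. Thus $\mu''(c_1)>0$.

Let $M_1=\mu(c_1)^{-1/2}$. For $0<M<M_1$ the equation $\mu(c)=M^{-2}$ has two real roots, which merge at $M=M_1$. For $0<M-M_1\ll1$, the analytic extension of $\mu$ gives the roots
\[
c=c_1\pm i\big(2(M_1^{-2}-M^{-2})/\mu''(c_1)\big)^{1/2}(1+o(1)).
\]
They are zeros of $D(\cdot,M)$ by analytic continuation. Finally $D(c_1,M)\neq0$, since the eigenvalue $\mu(c_1)$ is isolated.
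\end{proof}

\noindent{\it Proof of Theorem \ref{T:shear}.}
For $c\in\C_+$ set $u=-i\sigma\xi-\xi_2U'e_x$ and $b=-N^2\Be\cdot\xi$. Then \eqref{E:Lshear} follows from
\[
\sigma^2\xi-N^2(\Be\cdot\xi)\Be=\nabla p,\qquad\nabla\cdot\xi=0 .
\]
Let $S=\sin\varphi$, $q=U-c$, $\Delta=N^2S^2-\sigma^2$, and $h=N^2S\cos\varphi/\Delta$. The first and third components give $\xi_1=ikp/\sigma^2$ and $\xi_3=-ilp/\Delta-h\xi_2$. The remaining equations are
\[
\xi_2'=ilh\,\xi_2+\big(q^{-2}-l^2/\Delta\big)p,\qquad p'=ilh\,p+\sigma^2(N^2-\sigma^2)\Delta^{-1}\xi_2 .
\]
Substitute $(\xi_2,p)=e^{il\int_0^yh}\,(\eta,-N^2S^2l^{-2}\pi_1)$ and use $l=MNS^2/k$. With $\varepsilon=k/(NS)$ we obtain
\[
\eta'=\Big(\frac1{1-\varepsilon^2q^2}-\frac{k^2}{M^2S^2q^2}\Big)\pi_1,\qquad
\pi_1'=-M^2q^2\,\frac{1-S^2\varepsilon^2q^2}{1-\varepsilon^2q^2}\,\eta .
\]
Take $M$ from Lemma \ref{L:fold}. Choose a closed disk in $\C_+$ centered at a zero of $D(\cdot,M)$, with no zero on its boundary. On this disk the system above differs from \eqref{E:KG} by $O(k_0^2)$, uniformly in $N$ and $\varphi$. Consider the solution with $\eta(0)=0$ and $\pi_1(0)=1$. For small $k_0$, Rouch\'e's theorem gives a $c$ in the disk with $\eta(1)=0$. This is the required mode, with $\IP\omega=k\IP c$. \hfill$\square$

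\subsection{Preliminary linear analysis at circular flows}\label{SS:pre}

Define the functions of $r$
\[
\beta=\frac{l^2}{m^2(N^2-\sigma^2)},\qquad G=1+\beta r^2W^2,\qquad\lambda=\frac{\beta r^2W}{G}.
\]
Below, $\beta$ is always close to $1$, so $G\ne0$. We refer to the following as the {\it Rayleigh system}:
\begin{equation}\label{E:Ray}
\begin{aligned}
Y'&=\lambda W'Y+\Big(\frac{mG}r-\frac{W'}\sigma\Big)V,\\
V'&=-\lambda W'V-\Big(\frac{mr}G\big(\beta(\sigma^2-\Phi)-r^{-2}\big)-\frac{\sigma(\beta r^2W)'}{G^2}\Big)Y .
\end{aligned}
\end{equation}

\begin{lemma}\label{L:red}
Let $\IP\omega>0$, let $(Y,V)$ solve \eqref{E:Ray}, and set $X=V-\lambda\sigma Y$. Then
\[
u_r=-\frac{iX}r,\quad u_\theta=\frac Yr,\quad p=\frac{\sigma Y+WX}m,\quad u_z=-\frac{l\sigma p}{N^2-\sigma^2},\quad b=-\frac{iN^2u_z}\sigma
\]
solve \eqref{E:Lcirc}. The condition at a wall is $X=0$.
\end{lemma}

\begin{proof}
The second, third, and fourth equations of \eqref{E:Lcirc} hold by definition. We have $1-\lambda W=G^{-1}$, $\lambda'+\lambda^2W'=(\beta r^2W)'G^{-2}$, and $W-r\Omega'=2\Omega$. By these identities, \eqref{E:Ray} is equivalent to
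\[
X'=\frac mrY-m^2\beta r\sigma p,\qquad Y'=\frac mrX+m^2\beta rWp-\frac{W'}\sigma X .
\]
The first equation is the divergence condition. Differentiating $mp=\sigma Y+WX$ and using both equations gives $rp'=\sigma X+2\Omega Y$, which is the radial momentum equation.
\end{proof}

Until the end of Section \ref{S:ev}, we fix a sequence of pairs $(m,N)$ with $m\to\infty$ and $N\ge m^3$. For $s\in\R$ and $\zeta\in\C_+$ we take
\begin{equation}\label{E:par}
l=\text{a point of }\tfrac{2\pi}H\Z\text{ nearest to }mN(1+sm^{-2}),\qquad\omega=mc_0+\zeta/m .
\end{equation}
Estimates and limits are understood for fixed $s$, uniformly for $\zeta$ in a fixed compact subset of $\C_+$. Since $|\sigma|+|\sigma'|\le Cm$, we have
\begin{equation}\label{E:beta}
\beta=1+2sm^{-2}+O(m^{-4})\quad\text{in }C^1 .
\end{equation}

Let $r_0=R_-$, $r_{n+1}=R_+$, and $I_j=(r_j,r_{j+1})$. Write $c_0-\Omega=\ep d$ with $d=|c_0-\Omega|$. The sign $\ep$ equals a constant $\ep_j$ on $I_j$, and $\ep_j=-\ep_{j-1}$. Set
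\[
\sigma_0=m\ep d,\qquad \rho=(1+\sigma_0^2)^{\frac12},\qquad G_0=1+r^2W^2,\qquad \chi=\frac{r^2W^2}{G_0},\qquad g=\frac{r\rho}{G_0},
\]
so that $\sigma=\sigma_0+\zeta/m$. Our main unknown is
\[
\By=(g^{\frac12}Y,\;g^{-\frac12}V)^T .
\]

\begin{lemma}\label{L:form}
System \eqref{E:Ray} takes the form
\begin{equation}\label{E:y}
\By'=(m\rho J+E+P+\CR)\By,
\end{equation}
where
\[
E=\begin{pmatrix}\frac{r^2WW'}{G_0}+\frac{g'}{2g}&-\frac{rW'}{G_0}\frac{\sigma_0}\rho\\[3pt]
\frac m\rho(1+\Phi+r^{-2})+\frac{(r^2W)'}{rG_0}\frac{\sigma_0}\rho&-\frac{r^2WW'}{G_0}-\frac{g'}{2g}\end{pmatrix},\qquad
P=\begin{pmatrix}0&2s\chi d\\2s(\chi-1)d-2\ep\zeta&0\end{pmatrix}.
\]
For any $\delta>0$, on $r\ge\delta$ we have
\begin{equation}\label{E:bounds}
|E|\le C\frac m\rho,\qquad|E'|\le C\frac{m^2}{\rho^2},\qquad|\CR|\le C\Big(\frac1m+\frac1{\rho|\sigma|}\Big),
\end{equation}
with $C$ depending on $\delta$. In particular, $\CR\to0$ in $L^1$ on bounded intervals away from the axis. Away from the points $r_j$, the same statements hold at $(s,\zeta)=(0,0)$, where the system is real and $P=0$.
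\end{lemma}

\begin{proof}
The matrix of the system for $\By$ is trace free. Its $(1,1)$, $(1,2)$, and $(2,1)$ entries are
\[
\lambda W'+\frac{g'}{2g},\qquad m\rho\frac G{G_0}-\frac{rW'}{G_0}\frac\rho\sigma,\qquad
-\frac{mG_0}{\rho G}\big(\beta(\sigma^2-\Phi)-r^{-2}\big)+\frac\sigma\rho\,\frac{G_0(\beta r^2W)'}{rG^2}.
\]
We obtain \eqref{E:y} and the bound on $\CR$ by inserting \eqref{E:beta} and the expansions
\begin{gather*}
G/G_0=1+2s\chi m^{-2}+O(m^{-4}),\qquad
\beta(\sigma^2-\Phi)=\rho^2-1-\Phi+2sd^2+2\ep d\zeta+O(m^{-2}),\\
\rho/\sigma=\sigma_0/\rho+O(\rho^{-1}|\sigma|^{-1}),\qquad \rho/m=d+O(m^{-1}),\qquad md/\rho=1+O(\rho^{-2}).
\end{gather*}
The bounds on $E$ follow from $1\le\rho\le Cm$ and $|\sigma_0'|+|\sigma_0''|\le Cm$. If $R_+=\infty$, all estimates are uniform at infinity, because $W$, $(rW)'$, and $(rW)''$ are bounded by ({\bf H}) and $G_0=1+(rW)^2$.

Near $r_j$ we have $C|\sigma|\ge m|r-r_j|+m^{-1}$, since $\IP\zeta$ is bounded below. Hence $\int|\sigma|^{-1}dr\le Cm^{-1}\log m$ on bounded intervals.
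\end{proof}

\section{Analysis of the Rayleigh system}\label{S:Ray}

Let $\Xi(r,r')$ be the propagator of \eqref{E:y}, and let $\Psi(r,r')$ be that of
\[
\By'=(m\rho J+E)\By .
\]
The matrix $\Psi$ is real, has determinant one, and does not depend on $(s,\zeta)$. Fix base points $\bar r_j\in I_j$, except that we take $\bar r_0=R_-$ if $R_->0$ and $\bar r_n=R_+$ if $R_+<\infty$.

\subsection{The Rayleigh system in the regular region}

Every trace free matrix can be written as $eJ+S$, where $S$ is symmetric and trace free. Such an $S$ anticommutes with $J$.

\begin{lemma}\label{L:reg}
Let $\tilde E=eJ+S$, possibly complex, satisfy the bounds stated for $E$ in \eqref{E:bounds}. There is $\rho_*$ such that, where $\rho\ge\rho_*$, the substitution $\By=T\Bw$ with $T=I+JS/(2m\rho)=I+O(\rho^{-2})$ transforms $\By'=(m\rho J+\tilde E)\By$ into
\begin{equation}\label{E:w}
\Bw'=\big((m\rho+e)J+O(m\rho^{-3})\big)\Bw .
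\end{equation}
Consequently, let $\tilde E=E$ and let $r,r'$ lie in a fixed bounded interval away from the axis. If $\rho\ge\varrho\ge\rho_*$ between them, then
\begin{equation}\label{E:rot}
\Psi(r,r')=e^{\phi J}+O(\varrho^{-2}),\qquad\phi=\int_{r'}^r(m\rho+e)\,dr\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Let $B=T-I$. Then $m\rho(JB-BJ)=-S$, and so
\[
(m\rho J+\tilde E)T-T'-(m\rho+e)TJ=\tilde EB-eBJ-B'=O(m\rho^{-3}).
\]
This proves \eqref{E:w}. Near $r_j$ the function $\rho$ is comparable to $1+m|r-r_j|$, and elsewhere it is comparable to $m$. Hence the integral of $m\rho^{-3}$ over $\{\rho\ge\varrho\}$ is $O(\varrho^{-2})$. Since $e^{\phi J}$ is a rotation, Gronwall's inequality gives \eqref{E:rot}.
\end{proof}

\subsection{The Rayleigh system near a critical layer}

\begin{lemma}\label{L:layer}
The matrices $\Psi(r,r')$ are bounded uniformly in $m$ on bounded intervals away from the axis. Along a subsequence, $\Psi(\bar r_j,\bar r_{j-1})\to A_j\in SL_2(\R)$ for $1\le j\le n$. In the coordinates $(y_+,y_-)$,
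\begin{equation}\label{E:A}
A_j=\begin{pmatrix}\sa_j&\sbb_j\\\bar\sbb_j&\bar\sa_j\end{pmatrix},\qquad|\sbb_j|=e^{\pi\kappa_j},\qquad|\sa_j|^2=1+|\sbb_j|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=m(r-r_j)$, and let a dot denote $\p_\tau$. Locally uniformly in $\tau$, we have $\rho\to\hat\rho=(1+\Omega'(r_j)^2\tau^2)^{1/2}$, and the system defining $\Psi$ converges to
\[
\dot\By=\begin{pmatrix}\dot{\hat\rho}/(2\hat\rho)&\hat\rho\\-\hat\rho+(1+\Phi(r_j)+r_j^{-2})/\hat\rho&-\dot{\hat\rho}/(2\hat\rho)\end{pmatrix}\By .
\]
Together with \eqref{E:rot}, this gives the uniform bound and the existence of $A_j$.

The solutions of the limit system are $(\hat\rho^{1/2}f,\hat\rho^{-1/2}\dot f)$, where $f$ solves Weber's equation
\[
f_{xx}+(\tfrac14x^2-\kappa_j)f=0,\qquad x=|2\Omega'(r_j)|^{\frac12}\tau .
\]
By \cite[\S12.14]{DLMF}, this equation has a real solution $f_0$ such that, as $x\to+\infty$,
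\[
f_0(x)=\sqrt{\frac{2\mathsf t}x}\,\big(\cos\psi+o(1)\big),\qquad f_0(-x)=\sqrt{\frac2{\mathsf tx}}\,\big(\sin\psi+o(1)\big).
\]
Here $\psi=\frac14x^2-\kappa_j\log x+\text{const}$ and $\mathsf t=\sqrt{1+e^{2\pi\kappa_j}}-e^{\pi\kappa_j}$, and the expansions may be differentiated.

Thus the two vector solutions generated by $f_0(x)$ and $f_0(-x)$ are asymptotically orthogonal at both ends. Up to a common factor, their lengths tend to $\mathsf t^{1/2},\mathsf t^{-1/2}$ at $+\infty$ and to $\mathsf t^{-1/2},\mathsf t^{1/2}$ at $-\infty$. The singular values of the limit propagator from $\tau=-\tau_*$ to $\tau=\tau_*$ therefore tend to $\mathsf t^{\pm1}$ as $\tau_*\to\infty$. By \eqref{E:rot}, the propagators from $\bar r_{j-1}$ to $r_j-\tau_*/m$, and from $r_j+\tau_*/m$ to $\bar r_j$, are rotations up to $O(\tau_*^{-2})$. So $A_j$ has the singular values $\mathsf t^{\pm1}$.

Any matrix in $SL_2(\R)$ has the form in \eqref{E:A} with $|\sa|^2-|\sbb|^2=1$, and its singular values are $|\sa|\pm|\sbb|$. Hence $|\sbb_j|=\frac12(\mathsf t^{-1}-\mathsf t)=e^{\pi\kappa_j}$.
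\end{proof}

\subsection{Dependence on $s$ and $\zeta$}

For $r'<r''$ in $\overline{I_j}$, let
\[
\Theta(r',r'')=\int_{r'}^{r''}(sd+\ep_j\zeta)\,dr .
\]

\begin{lemma}\label{L:avg}
If $0<r'<r''<\infty$ lie in $\overline{I_j}$, then
\[
\Xi(r'',r')=\Psi(r'',\bar r_j)\,e^{\Theta(r',r'')J}\,\Psi(\bar r_j,r')+o(1).
\]
\end{lemma}

\begin{proof}
Let $\Psi_j=\Psi(\cdot,\bar r_j)$. The vector $\Psi_j^{-1}\By$ solves a linear system with matrix $B_m=\Psi_j^{-1}(P+\CR)\Psi_j$, which is bounded in $L^1$. Write $P=(sd+\ep_j\zeta)J+S$, with $S$ symmetric and trace free. We claim that
\begin{equation}\label{E:prim}
\sup_{r\in[r',r'']}\Big|\int_{r'}^r\big(B_m-(sd+\ep_j\zeta)J\big)\,dr\Big|\to0 .
\end{equation}
The term $\CR$ contributes $o(1)$ by Lemmas \ref{L:form} and \ref{L:layer}. A neighborhood of a critical point contributes at most a constant times its length. Away from the critical points, \eqref{E:rot} gives $\Psi_j=e^{\phi J}+O(m^{-2})$, with $\phi'\ge m^2/C$ and $|\phi''|\le Cm^2$. There
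\[
\Psi_j^{-1}P\Psi_j=(sd+\ep_j\zeta)J+Se^{2\phi J}+O(m^{-2}),
\]
and an integration by parts shows that the primitive of $Se^{2\phi J}$ is $O(m^{-2})$. This proves \eqref{E:prim}.

Now compare the propagators of $B_m$ and of $(sd+\ep_j\zeta)J$ by Duhamel's formula, and integrate by parts using \eqref{E:prim}. Their difference tends to zero.
\end{proof}

\subsection{The conditions at $R_-$ and $R_+$}

At a wall, $X=0$ reads
\begin{equation}\label{E:wall}
y_2=\frac{\lambda\sigma}g\,y_1,\qquad\text{where}\quad\frac{\lambda\sigma}g\to\ep rW\in\R .
\end{equation}
If $R_-=0$, then for fixed $m$ system \eqref{E:Ray} has the form $r(Y,V)'=m(V,Y)+O(r^2)(Y,V)$ near the axis. It therefore has a unique solution $r^m\big((1,1)+O(r^2)\big)$, which we call {\it regular}. This solution is holomorphic in $\zeta$ and real at $(s,\zeta)=(0,0)$. The corresponding fields in Lemma \ref{L:red} are $O(r^{m-1})$, so they solve the linearized equations across the axis.

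\begin{lemma}\label{L:left}
Along a subsequence there is a real unit vector $v$, independent of $(s,\zeta)$, with the following property. There is a solution $\By^-$ of \eqref{E:y}, holomorphic in $\zeta$, which satisfies the wall condition at $R_->0$ or is regular at $R_-=0$, and
\[
\By^-(\bar r_0)\to e^{\Theta(R_-,\bar r_0)J}v .
\]
\end{lemma}

\begin{proof}
For a wall we have $\bar r_0=R_-$, and the statement follows from \eqref{E:wall}. Let $R_-=0$. On $(0,\delta]$, with $\delta$ small, $d$ is bounded below and $W'=O(r)$. So \eqref{E:Ray} becomes
\begin{equation}\label{E:axis}
\begin{aligned}
rY'&=mG_0V+O(r^2/m)V+O(r^3)Y,\\
rV'&=-mG_0^{-1}(m^2r^2d^2-1)Y+O(mr^2)Y+O(r^3)V .
\end{aligned}
\end{equation}
These $O$-terms are uniform in $\delta$, and so are the constants $C$ in this proof. For the regular solution put
\[
\CH=m^2r^2d^2|Y|^2+|V|^2,\qquad\CE=G_0^2|V|^2+(m^2r^2d^2-1)|Y|^2+m^{-1}\RP(\bar YV).
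\]
When the first two terms of $\CE$ are differentiated, the leading cross terms cancel. We get
\[
r\CE'=2m^2r^2d^2|Y|^2+G_0|V|^2-G_0^{-1}(m^2r^2d^2-1)|Y|^2+O(r+m^{-1})\CH\ge\tfrac12\CH
\]
for small $\delta$ and large $m$. Since $\CE(0)=0$, for $m\delta\ge1$ it follows that
\begin{equation}\label{E:Rel}
\int_0^\delta\CH\,\frac{dr}r\le C\CH(\delta)\le Cm\delta|\By(\delta)|^2 .
\end{equation}
The last inequality holds because $g(\delta)$ is comparable to $m\delta$.

Let tildes refer to the regular solution at $(s,\zeta)=(0,0)$. It also satisfies \eqref{E:axis} and \eqref{E:Rel}. Only the error terms of \eqref{E:axis} contribute to the derivative of $\By\wedge\tilde\By=Y\tilde V-V\tilde Y$. Hence $r|(\By\wedge\tilde\By)'|\le Cm^{-1}(\CH\tilde\CH)^{1/2}$, and \eqref{E:Rel} yields
\begin{equation}\label{E:angle}
|\By(\delta)\wedge\tilde\By(\delta)|\le C\delta|\By(\delta)||\tilde\By(\delta)| .
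\end{equation}

Pass to a subsequence along which $\tilde\By(\bar r_0)/|\tilde\By(\bar r_0)|\to v$. For fixed $\delta$, the matrix $\Psi(\bar r_0,\delta)$ is a rotation up to $o(1)$. By Lemma \ref{L:avg}, $\Xi(\bar r_0,\delta)=e^{\Theta(\delta,\bar r_0)J}\Psi(\bar r_0,\delta)+o(1)$, while at $(0,0)$ the propagator is $\Psi(\bar r_0,\delta)+o(1)$. Set $\mathbf a=e^{-\Theta(0,\bar r_0)J}\By(\bar r_0)$. Since $\Theta(0,\delta)=O(\delta)$, \eqref{E:angle} gives
\[
\limsup|\mathbf a\wedge v|/|\mathbf a|\le C\delta .
\]
The left side does not depend on $\delta$, so it is zero. Thus $v^T\mathbf a\ne0$ for large $m$, and $\By^-=\By/(v^T\mathbf a)$ has the stated properties.
\end{proof}

\begin{lemma}\label{L:right}
There are linear functionals $\ell_m$ on $\C^2$, holomorphic in $\zeta$, with the following property. If $\ell_m(\By(\bar r_n))=0$, then the solution $\By$ satisfies the wall condition at $R_+<\infty$, or decays exponentially if $R_+=\infty$. Moreover $\ell_m\to\ell$, where $\ell(\By)=\ell_+y_++\ell_-y_-$ is independent of $(s,\zeta)$ and $\ell_{\ep_n}\ne0$. If $R_+=\infty$, then $\ell(\By)=y_{\ep_n}$.
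\end{lemma}

\begin{proof}
For a wall use \eqref{E:wall}. The limit is a nonzero real functional, so $|\ell_+|=|\ell_-|\ne0$.

Let $R_+=\infty$. On $[\bar r_n,\infty)$, $\rho$ is comparable to $m$, the matrices $E+P$ and $(E+P)'$ are bounded, and $\CR=O(m^{-1})$. Lemma \ref{L:reg} with $\tilde E=E+P$ gives
\[
\Bw'=\big(\phi'J+O(m^{-1})\big)\Bw,\qquad\IP\phi'=\ep_n\IP\zeta .
\]
The quotient $Q=w_{\ep_n}/w_{-\ep_n}$ solves a Riccati equation
\[
Q'=-2i\ep_n\phi'Q+\alpha_0+\alpha_1Q+\alpha_2Q^2,\qquad|\alpha_i|\le C/m,\qquad\RP(-2i\ep_n\phi')=2\IP\zeta>0 .
\]
Integrate from $+\infty$ and apply the contraction principle in $L^\infty$. This gives a solution $Q=O(m^{-1})$ that is holomorphic in $\zeta$. The solutions with $w_{\ep_n}=Qw_{-\ep_n}$ decay like $e^{-(\IP\zeta-C/m)r}$. We take $\ell_m=w_{\ep_n}-Qw_{-\ep_n}$ at $r=\bar r_n$.
\end{proof}

\section{Eigenvalues of the linearization at circular flows}\label{S:ev}

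Define the characteristic function
\[
F_m(s,\zeta)=\ell_m\big(\By^-(\bar r_n)\big).
\]
It is holomorphic in $\zeta$. By Lemmas \ref{L:red}, \ref{L:left}, and \ref{L:right}, each of its zeros gives an unstable mode with the parameters \eqref{E:par}. Apply Lemma \ref{L:avg} on each $I_j$. Along a subsequence that is independent of $(s,\zeta)$, we obtain
\begin{equation}\label{E:F}
F_m(s,\zeta)\to F(s,\zeta):=\ell\big(e^{\Theta_nJ}A_ne^{\Theta_{n-1}J}\cdots A_1e^{\Theta_0J}v\big),\qquad\Theta_j=\alpha_js+\ep_jL_j\zeta .
\end{equation}
Here $L_j>0$ is the length of $I_j\cap(0,\bar r_n)$, and $\alpha_j>0$ is the integral of $d$ over this interval.

In the coordinates $y_\pm$, the function $F$ is a finite exponential sum,
\begin{equation}\label{E:sum}
F=\sum_{\iota\in\{\pm1\}^{n+1}}C_\iota\exp\Big(-i\sum_{j=0}^n\iota_j\Theta_j\Big),\qquad
|C_\iota|=|\ell_{\iota_n}|\prod_{\iota_j=\iota_{j-1}}|\sa_j|\prod_{\iota_j\ne\iota_{j-1}}|\sbb_j| .
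\end{equation}
We single out two of its terms. Let $C_\flat$ be the coefficient of the alternating choice $\iota=(\ep_0,\dots,\ep_n)$. Let $C_\sharp$ be the coefficient of the constant choice $\iota=(\ep_n,\dots,\ep_n)$. Since $n\ge1$, \eqref{E:A} gives
\begin{equation}\label{E:gap}
0<|C_\flat|=|\ell_{\ep_n}|\prod_{j=1}^n|\sbb_j|<|\ell_{\ep_n}|\prod_{j=1}^n|\sa_j|=|C_\sharp| .
\end{equation}
The first of these terms dominates when $\zeta$ moves far into $\C_+$. The second dominates when $s$ moves far into a half plane.

\begin{lemma}\label{L:zero}
For every real $s$, $F(s,\cdot)\not\equiv0$. There exist $s\in\R$ and $\zeta\in\C_+$ with $F(s,\zeta)=0$.
\end{lemma}

\begin{proof}
Let $L=\sum L_j$ and $\tilde F=e^{iL\zeta}F$. By \eqref{E:sum}, $|\tilde F|<K$ on $\R\times\C_+$ for some $K$. Moreover $|\tilde F|\to|C_\flat|$ as $\IP\zeta\to\infty$, uniformly in $s$ and $\RP\zeta$. This proves the first statement.

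Suppose that $F$ has no zero in $\R\times\C_+$. Then $\log(K/|\tilde F|)$ is a positive harmonic function of $\zeta$, and it is uniformly bounded for large $\IP\zeta$. By Harnack's inequality it is bounded on $\R\times\{\IP\zeta\ge\eta\}$ for each $\eta>0$. With the Poisson kernel $\mathcal P_T(x)=\frac T{\pi(x^2+T^2)}$, set
\[
\mathcal M_T=\iint_{\R^2}\log|\tilde F(s,\xi+i\eta)|\,\mathcal P_T(s)\mathcal P_T(\xi)\,ds\,d\xi .
\]
Integrating first in $\xi$, we find
\[
\mathcal M_T=\int_\R\log|\tilde F(s,i\eta+iT)|\,\mathcal P_T(s)\,ds\to\log|C_\flat|\qquad\text{as }T\to\infty .
\]

Now fix $\zeta=\xi+i\eta$ and let $\alpha=\sum\alpha_j$. The function $s\mapsto e^{i\ep_n\alpha s}\tilde F(s,\zeta)$ is entire, and bounded in the half plane $\ep_n\IP s\ge0$. At $s=i\ep_nT$, as $T\to\infty$, its modulus tends uniformly in $\xi$ to
\[
|C_\sharp|\exp\Big(\big(\ep_n\textstyle\sum_j\ep_jL_j-L\big)\eta\Big)\ge|C_\sharp|e^{-2L\eta}.
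\]
The logarithm of its modulus is subharmonic and bounded above. So its value at $i\ep_nT$ is at most the Poisson integral of its boundary values. Integrating first in $s$ therefore gives $\liminf\mathcal M_T\ge\log|C_\sharp|-2L\eta$. Letting $\eta\to0$, we obtain $|C_\flat|\ge|C_\sharp|$, which contradicts \eqref{E:gap}.
\end{proof}

\noindent{\it Proof of Theorem \ref{T:circ}.}
Suppose (1) is false. Then for each integer $i\ge1$ there are $m_i\ge i$ and $N_i\ge m_i^3$ for which no unstable mode satisfies the three inequalities with $C=i$. Pass to a subsequence along which \eqref{E:F} holds, and take $(s,\zeta_*)$ from Lemma \ref{L:zero}. The convergence in \eqref{E:F} is locally uniform in $\zeta\in\C_+$. By Hurwitz's theorem, $F_m(s,\cdot)$ has zeros $\zeta_m\to\zeta_*$. By \eqref{E:par}, the corresponding modes satisfy the three inequalities with a fixed $C$. This is a contradiction, and (1) is proved.

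In case (2) we have $\ell(\By)=y_{\ep_1}$, so only two terms of \eqref{E:sum} are nonzero. At $s=0$,
\[
e^{iL_1\zeta}F(0,\zeta)=C_\flat e^{-iL_0\zeta}+C_\sharp e^{iL_0\zeta},\qquad L_0=r_1-R_- .
\]
The zeros of this function are spaced by $\pi/L_0$ along the line
\[
\IP\zeta=\frac1{2L_0}\log\frac{|\sa_1|}{|\sbb_1|}=\frac{\log(1+e^{-2\pi\kappa_1})}{4(r_1-R_-)} .
\]
This line does not depend on the sequence $(m,N)$ or on the subsequence. Since $m\IP\omega=\IP\zeta$, Hurwitz's theorem and the same argument by contradiction prove (2). \hfill$\square$

\section{Persistence under small viscosity}\label{S:visc}

We adapt a standard perturbation argument, used for instance in \cite{ABC}.

\medskip
\noindent{\it Proof of Theorem \ref{T:visc}.}
Let $\mathbf X$ be the Hilbert space of pairs $(u,b)$ with the given wave numbers, with $u$ divergence free and tangent to the walls. Its norm is $(\|u\|_{L^2}^2+N^{-2}\|b\|_{L^2}^2)^{1/2}$. Let $\mathbb P$ be the Leray projection. The inviscid linearized operator is $\mathcal S+\mathcal K$, where $\mathcal S$ is bounded and skew-adjoint, and
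\[
\mathcal K(u,b)=\big(-\mathbb P(U'u_2e_x),0\big)\qquad\text{or}\qquad\mathcal K(u,b)=\big(-\mathbb P(r\Omega'u_re_\theta),0\big).
\]
For fixed wave numbers, the divergence condition bounds the $H^1$ norm of the wall-normal velocity by $\|u\|_{L^2}$. Hence $\mathcal K$ is compact.

The viscous operator is $\mathcal S+\mathcal K-\mathcal A_\nu$. Here $\mathcal A_\nu\ge0$ is self-adjoint, and $\mathcal A_\nu f\to0$ as $\nu=(\nu_1,\nu_2)\to0$ for $f$ in the dense subspace of smooth pairs vanishing near the walls. For $\RP\Lambda>0$ put $\mathcal G_\nu(\Lambda)=(\Lambda-\mathcal S+\mathcal A_\nu)^{-1}$, whose norm is at most $1/\RP\Lambda$. For such $f$,
\[
\mathcal G_\nu(\Lambda-\mathcal S)f=f-\mathcal G_\nu\mathcal A_\nu f\to f .
\]
Thus $\mathcal G_\nu\to\mathcal G_0=(\Lambda-\mathcal S)^{-1}$ strongly. Hence $\mathcal G_\nu\mathcal K\to\mathcal G_0\mathcal K$ in norm, locally uniformly in $\Lambda$.

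The eigenvalues with $\RP\Lambda>0$ are the points where $I-\mathcal G_\nu\mathcal K$ is not invertible. For $\nu=0$ they are isolated, by the analytic Fredholm theorem, and $\Lambda_0=-i\omega$ is one of them. Take a small closed disk centered at $\Lambda_0$ that contains no other. Suppose that it contains no viscous eigenvalue along some sequence $\nu\to0$. The inverses $(I-\mathcal G_\nu\mathcal K)^{-1}$ are uniformly bounded on its boundary, and hence at $\Lambda_0$ by the maximum principle. Then $I-\mathcal G_0(\Lambda_0)\mathcal K$ is invertible, which is a contradiction. \hfill$\square$

\end{document}
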